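\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\tx}{\tilde{x}}
\newcommand{\tq}{\tilde{q}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

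\begin{document}

\title[Quantum curves at roots of unity]
{Quantum curves at roots of unity and the $K_2$ criterion for quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gukov and Su\l kowski proposed that a spectral curve in $(\bC^*)^2$ is
quantizable only if it satisfies a Bohr-Sommerfeld condition: the Bloch
regulator of the symbol $\{x,y\}$ must have finite order. We prove that this
condition is necessary in every genus, when quantization is tested at roots of
unity. More precisely, if an irreducible curve is a component of the spectral
curve of a nonzero $q$-difference operator at almost all roots of unity, then
its regulator has finite order. Nothing is assumed about the order of the
operator, its singularities, or the other components. Consequently, if a wave
function of Ooguri-Vafa type satisfies any linear $q$-difference equation, then
its classical curve satisfies the Bohr-Sommerfeld condition.
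\end{abstract}

\subjclass[2020]{Primary: 14H81, 39A13, 19F27; Secondary: 32W05, 81T45}
\keywords{Quantum curve; spectral curve; Bloch regulator; roots of unity;
$q$-difference equation; admissible series}

\maketitle
\tableofcontents

\section{Introduction and the main results}
\label{sect:intro}

In knot theory and toric mirror symmetry, a \textbf{quantum curve} is a linear
$q$-difference operator that annihilates a generating function of quantum
invariants. Its \textbf{semi-classical limit} at $q=1$ is an algebraic curve in
$(\bC^*)^2$, the \textbf{spectral curve}. Dumitrescu and Mulase \cite{DM} ask
which spectral curves can be quantized. For curves in $(\bC^*)^2$ they point to
the answer proposed by Gukov and Su\l kowski \cite{GS}, which is a condition in
algebraic $K$-theory. They also observe that the rigorous examples available to
test it all had genus $0$.

Every polynomial is the limit of some operator, so the question needs a notion
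of quantization that has content. The operators of enumerative geometry suggest
one, because their classical curve reappears at \emph{every} root of unity. We
show that this property alone forces the Bohr-Sommerfeld condition of
\cite{GS}, for curves of arbitrary genus. Let us first describe the two sides of
this implication.

\subsection{The Bohr-Sommerfeld condition}

Let $\Sigma\subset(\bC^*)^2$ be an irreducible curve. For a loop $\gamma$ based
at a point $p$ of its normalization $\widetilde\Sigma$, put
\begin{equation}
\label{eq:reg}
R(\gamma)=\exp\frac{1}{2\pi i}\left(\int_\gamma\log x\;d\log y
-\log y(p)\int_\gamma d\log x\right).
\end{equation}
This defines a character $R:H_1(\widetilde\Sigma,\bZ)\to\bC^*$, the
\textbf{Bloch regulator} of $\{x,y\}\in K_2(\bC(\Sigma))$ \cite{Be}. We say
that $\Sigma$ satisfies the \textbf{Bohr-Sommerfeld condition} if $R$ has finite
order. In other words, all the periods in the parentheses of \eqref{eq:reg} lie
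in $4\pi^2\bQ$. In particular,
\begin{equation}
\label{eq:real}
2\pi\log|R(\gamma)|=\oint_\gamma\big(\log|x|\,d\arg y-\log|y|\,d\arg x\big)
\end{equation}
then vanishes for every $\gamma$. The condition holds when $\{x,y\}$ is torsion,
as it is for A-polynomials of knots \cite{CCGLS}. In genus $0$ it involves only
the tame symbols at the punctures. In genus $g$ it also constrains $2g$ further
periods, which are not visible at the punctures.

\subsection{Spectral curves at roots of unity}

Let $\cD_q$ be the algebra generated over $\bC[q^{\pm1}]$ by $\hat x^{\pm1}$ and
$\hat y^{\pm1}$, with $\hat y\hat x=q\hat x\hat y$. If $\zeta$ is a root of
unity of order $N$, choose $N\times N$ matrices with $VU=\zeta UV$ and
$U^N=V^N=1$. For $P\in\cD_q$ we have
$$
\det P(xU,yV;\zeta)=P_\zeta(x^N,y^N)
$$
with a Laurent polynomial $P_\zeta$. Its zero locus
$\Sigma_\zeta(P)\subset(\bC^*)^2$ is the \textbf{spectral curve of $P$ at
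$\zeta$}. It is the support of $\cD_\zeta/\cD_\zeta P$ over the center of
$\cD_\zeta$, and $\Sigma_1(P)$ is the semi-classical limit. For example,
$\hat y-1+c\hat x$ gives the curve $y=1-c^Nx$. These curves form a finite set
exactly when $c\in\bC^*$ is a root of unity. That is also the Bohr-Sommerfeld
condition for $y=1-cx$.

\subsection{The main result}

\begin{thm}[Main Theorem]
\label{thm:main}
Let $\Sigma\subset(\bC^*)^2$ be an irreducible curve of any genus. Suppose there
is a nonzero $P\in\cD_q$ such that $\Sigma\subset\Sigma_\zeta(P)$ for all but
finitely many roots of unity $\zeta$. Then $\Sigma$ satisfies the
Bohr-Sommerfeld condition.

More generally, let $\fS$ be a finite set of irreducible curves, and $\cN$ a set
of positive integers of natural density $1$. If $\Sigma_\zeta(P)$ contains a
member of $\fS$ whenever the order of $\zeta$ is in $\cN$, then some member of
$\fS$ satisfies the Bohr-Sommerfeld condition.
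\end{thm}

The second statement allows $\Sigma$ to reappear only up to signs of $x$ and
$y$, or up to finitely many torsion translations. The theorem also applies to
the supports of any finitely generated torsion $\cD_q$-module. Indeed, if $P_i$
annihilates the $i$-th generator, then these supports lie in
$\Sigma_\zeta(\prod P_i)$.

The hypothesis is automatic for wave functions with the product structure of
open topological strings \cite{OV}. Write $(a;q)_n=\prod_{0\le i<n}(1-aq^i)$. A
series in $\bC(q)[[x]]$ is \textbf{admissible} \cite{KS,GSWZ} if
\begin{equation}
\label{eq:OV}
\Psi(x,q)=\prod_{n\ge1}\prod_{j\in\bZ}(q^jx^n;q)_\infty^{\,c_{n,j}},
\end{equation}
where for each $n$ only finitely many of the integers $c_{n,j}$ are nonzero. Its
classical limit is
$$
y(x)=\lim_{q\to1}\frac{\Psi(qx,q)}{\Psi(x,q)}
=\prod_{n,j}(1-x^n)^{-nc_{n,j}}.
$$

\begin{cor}
\label{cor:OV}
Suppose an admissible series satisfies $P\Psi=0$ for some nonzero $P\in\cD_q$,
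where $\hat y\Psi(x)=\Psi(qx)$. Then $y(x)$ is algebraic, and the irreducible
curve $y=y(x)$ satisfies the Bohr-Sommerfeld condition.
\end{cor}

For an example in genus $1$, take $x+x^{-1}+y+y^{-1}=E$ with $E\notin[-4,4]$.
All tame symbols are roots of unity. But one branch over $|x|=1$ has $|y|>1$, so
\eqref{eq:real} is not zero. Hence no operator, of whatever order, has this curve
as a component at almost all roots of unity.

\begin{rem}
Our conclusion concerns the regulator. The hypothesis is invariant under
$\operatorname{Aut}(\bC)$, so the conclusion holds for every conjugate of
$\Sigma$. For curves over number fields this is expected to imply that $\{x,y\}$
itself is torsion. We do not prove that injectivity conjecture for the
regulator. Nor do we address the sufficiency of the criterion.
\end{rem}

\subsection{Earlier work, and the idea of the proof}

In \cite{GS} the criterion is obtained by a physical argument about the
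ambiguity of the leading WKB term. The topological recursion has since been
shown to quantize spectral curves of higher genus (see \cite{EGMO} and its
references). Those operators have coefficients that are formal in $\hbar$, and
no $K_2$ condition appears.

The use of supports over the center to study quantization, and the expectation
that constant supports at roots of unity are tied to $K_2$, are due to
Kontsevich \cite{Ko}. Etingof \cite{Et} proves that such supports are
Lagrangian, which is no restriction for curves. Admissible series were
introduced by Kontsevich and Soibelman \cite{KS}. Their basic examples are the
$q$-hypergeometric series of symmetric quivers, studied at roots of unity in
\cite{GSWZ}. For those series the Steinberg relations can be read off from the
summand. Corollary~\ref{cor:OV} requires no such formula. Two results in a
similar spirit are Di Vizio's theorem on $q$-difference equations with trivial
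curvatures \cite{DV}, and the theorem of Calegari, Garoufalidis and Zagier
\cite{CGZ} that a modular Nahm sum has a torsion Bloch class.

Our proof compares an equation at $q=e^{2\pi i/\sigma}$ with a \textbf{dual
equation} at $\tq=e^{2\pi i\sigma}$. This duality is not new. It is Faddeev's
modular duality \cite{Fa} and the monodromization of Buslaev and Fedotov
\cite{BF}, and it underlies the modular $q$-holonomic modules of Garoufalidis
and Wheeler \cite{GW}. The role of the regulator at the self-dual point
$\sigma=1$ appears in the work of Doran, Kerr and Sinha Babu \cite{DKS}. We use
these ideas as follows.
\begin{itemize}
\item A counterexample of minimal complexity cannot vary in a family.
\item The coefficients of its dual equation are functions of exponential type on
a half-plane of $\sigma$.
\item An auxiliary polynomial, as in transcendence theory, shows that the
Zariski closure of the dual equation is a family of counterexamples. Hence the
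dual equation is periodic in $\sigma$.
\item As $\sigma\to\infty$, the comparison between $\sigma$ and $\sigma+k$
approaches the self-dual point. There periodicity trivializes a power of $R$.
\end{itemize}

\subsection{Organization of the paper}

Section~\ref{sect:geometry} contains the algebraic preliminaries and the
rigidity of a minimal counterexample. In Section~\ref{sect:dual} we construct
the dual equation with uniform estimates. Its periodicity is proved in
Section~\ref{sect:periodic}. In Section~\ref{sect:regulator} we compute the
regulator and complete the proofs.

\section{Geometry of spectral curves at roots of unity}
\label{sect:geometry}

A \textbf{system} over a field $\Omega\ni q$ is an equation
$\psi(qx)=A(x)\psi(x)$ with $A\in GL_r(\Omega(x))$. Gauge transformations act by
$A\mapsto G(qx)^{-1}A(x)G(x)$. We write $A\sim A'$ if two systems have the same
composition factors. The $n$-th \emph{iterate} is the $q^n$-system
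$A_n(x)=A(q^{n-1}x)\cdots A(x)$. The \emph{inverse} is the $q^{-1}$-system
$A(q^{-1}x)^{-1}$.

Let $\Omega=\bC$, and let $q=\zeta$ have order $N$. Then $\det(Y-A_N(x))$ is a
function of $Y$ and $X=x^N$. Its zeros define a union of non-vertical curves in
the $(X,Y)$-torus, where \emph{vertical} means that $X$ is constant. We call it
the spectral curve of $A$. It depends only on the composition factors of $A$. We
use two elementary facts.
\begin{enumerate}
\item[(S1)] Write $A=Q/p$ with a matrix polynomial $Q$ and a scalar polynomial
$p$ of bounded degrees. The spectral curve contains a given non-vertical curve if
and only if $\det\big(Y\prod_{i<N}p(\zeta^ix)-Q_N(x)\big)$ vanishes on it. This
is a set of equations of degree $rN$ in the coefficients of $(Q,p)$.
\item[(S2)] The non-vertical part of $\Sigma_\zeta(P)$ is the spectral curve of
the companion matrix of $P|_{q=\zeta}$. Indeed, the kernel of $P(xU,yV;\zeta)$
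is the space of solutions $(\psi_i)_{i\in\bZ}$ of the recurrence along
$\zeta^ix$ with $\psi_{i+N}=y^N\psi_i$.
\end{enumerate}

\begin{Def}
\label{def:family}
A \textbf{family} is a system $A$ over an algebraically closed field
$\Omega\supset\bC(q)$. Its coefficients are rational functions on an irreducible
complex variety $Z$ dominating the $q$-line.

Let $\fS$ be a finite set of irreducible non-vertical curves. The family
\textbf{carries} $\fS$ if there are a dense open set $Z^\circ\subset Z$ and a
set $\cN$ of density $1$ with the following property: at every point of
$Z^\circ$ where $q$ is a root of unity of order in $\cN$, the spectral curve
contains a member of $\fS$. The family is \textbf{exceptional} if it carries a
set $\fS$ none of whose members satisfies the Bohr-Sommerfeld condition.

Let $c_1,\dots,c_m\in\Omega^*$ be the poles of $A$ and $A^{-1}$, and let $\rho$
be the dimension of their span in $(\Omega^*\otimes\bQ)/\bQ\cdot q$. The
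\textbf{complexity} of $A$ is $(r,\rho)$, ordered lexicographically.
\end{Def}

The property of carrying $\fS$ does not depend on the choice of $Z$, and it is
invariant under $\sim$. Our goal is to show that exceptional families do not
exist.

The regulator is bimultiplicative and antisymmetric in $(x,y)$. Moreover, a
nonconstant map of curves has an image of finite index in $H_1$. Hence the
Bohr-Sommerfeld condition is preserved by torsion translations, and by images and
preimages under isogenies of $(\bC^*)^2$.

\begin{lem}
\label{lem:operations}
\begin{enumerate}
\item If $A$ is exceptional, then so are its iterates and the $q^{1/n}$-systems
$A(x^n)$. These operations do not increase the complexity.
\item Let $s$ be a point of a smooth curve $S$ over an algebraically closed field
$\Omega_1\supset\bC(q)$. Suppose $A$ carries $\fS$, and that $A^{\pm1}$ is
regular at the generic point of $\{s\}\times\bG_m$. Then its reduction at $s$
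carries $\fS$.
\item Let $P$ be an operator with coefficients in $\cO_{S,s}[x]$ whose companion
matrix carries $\fS$. If its reduction at $s$ is nonzero, then the reduction has
positive order, and its companion matrix carries $\fS$.
\end{enumerate}
\end{lem}

Here the order of an operator is the difference of its extreme powers of
$\hat y$.

\begin{proof}
(1) If $q^n$ has order $N$, then $q$ has order $Nd$ for some $d\mid n$. The
spectral curve of $A_n$ is then the set of $(X,Y^{n/d})$ such that $(X^d,Y)$ is
on the spectral curve of $A$. If $q^{1/n}$ has order $N$, then $q$ has order
$N/d$ with $d=\gcd(N,n)$. The spectral curve of $A(x^n)$ is then the set of
$(X,Y^d)$ such that $(X^{n/d},Y)$ is on that of $A$. In both cases only finitely
many isogenies occur, and the allowed orders $N$ have density $1$. The poles are
replaced by their $q$-shifts or by their roots, so $\rho$ does not increase.

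(2), (3) Spread out $S$ and $s$ to a variety $Z$ and a subvariety $Z_1$
dominating the $q$-line. For all but finitely many $\zeta$, the set $Z^\circ$ is
dense in the fiber of $Z$ over $\zeta$. Containing a member of $\fS$ is a closed
condition on the coefficients of $(Q,p)$, and also on those of $P$. It therefore
passes to $Z_1$. For (3) we conclude by (S2).
\end{proof}

\begin{prop}[Rigidity]
\label{prop:rigid}
Let $A$ be an exceptional family of minimal complexity. Then $A\sim A^0$ for an
exceptional family $A^0$ of the same complexity that is defined over
$\overline{\bC(q)}$.
\end{prop}

\begin{proof}
We may assume that $\Omega$ has finite transcendence degree over $\bC(q)$, and it
suffices to lower this degree by one. So let $A$ and its poles $c_j$ be defined
over the function field of a smooth projective curve $S$ over an algebraically
closed field $\Omega_1\supset\bC(q)$.

By the cyclic vector lemma, $A$ is gauge equivalent to the companion matrix of an
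operator $P$ of order $r$. Given $s\in S$, scale $P$ so that it has a nonzero
reduction at $s$. By Lemma~\ref{lem:operations}(3) and minimality, the reduction
still has order $r$. Hence the companion matrix and its inverse are regular at
the generic point of $\{s\}\times\bG_m$.

The matrices $A^{\pm1}$ are themselves regular there for all but finitely many
$s$. Modify the trivial bundle on $S\times\bG_m$ along the remaining fibers,
using the lattices given by the companion gauge. We get a reflexive, hence
locally free, sheaf $\cE$. Put $\phi(s,x)=(s,qx)$. Outside the graphs of the
$c_j$, the map $A:\cE\dashrightarrow\phi^*\cE$ is an isomorphism in codimension
one, and therefore an isomorphism. Trivializing $\cE$ on $\{s\}\times\bG_m$, we
obtain a system $A^{(s)}$. It is exceptional by Lemma~\ref{lem:operations}(2).
The poles of $(A^{(s)})^{\pm1}$ are among those $c_j(s)$ that are finite and
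nonzero.

Suppose that some $c_j$ is not constant, and let $s$ be one of its zeros. The
order of vanishing at $s$ is a nonzero linear form on the $\rho$-dimensional span
of the poles. The poles of $(A^{(s)})^{\pm1}$ lie in the image of its kernel under
evaluation at $s$. So $A^{(s)}$ has smaller complexity, which is impossible. Thus
all $c_j$ lie in $\Omega_1$.

For general $c\in\Omega_1^*$, the restrictions of $\cE$ to the curves
$S\times\{q^nc\}$, $n\in\bZ$, are now all isomorphic to one bundle $\cE_c$. These
points are Zariski dense in $\bG_m$. By generic base change for homomorphisms,
$\cE$ is isomorphic to $\cE_c\otimes\Omega_1(x)$ over the generic point of
$\bG_m$. In this gauge $A$ lies in $\operatorname{End}(\cE_c)\otimes\Omega_1(x)$.

The algebra $\operatorname{End}(\cE_c)$ is finite dimensional over the
algebraically closed field $\Omega_1$. So in a suitable basis of
$\Omega_1(S)^r$ it is block triangular, with diagonal blocks having entries in
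$\Omega_1$. Hence $A$ is gauge equivalent to a block triangular system whose
diagonal blocks do not depend on $s$. It follows that $A\sim A^{(s)}$ for general
$s$. This family is exceptional, is defined over $\Omega_1$, and has complexity
at most that of $A$.
\end{proof}

Next we put a minimal family in a form suited to analysis. Let $\cO$ be the ring
of germs of holomorphic functions of one parameter, and let $q\in\cO^\times$.

\begin{Def}
\label{def:regular}
A system $A$ depending on this parameter is \textbf{regular} if the following
conditions hold.
\begin{enumerate}
\item[(a)] The entries of $A^{\pm1}$ lie in
$\cO[x^{\pm1},(x-c_1)^{-1},\dots,(x-c_m)^{-1}]$, where $c_j\in\cO^\times$.
\item[(b)] A gauge transformation with entries in $\cO[x^{\pm1}]$, invertible over
$\cO((x))$, takes $A$ to $x^DM(x)$. Here $D$ is diagonal, with distinct integers
$\mu_j$ on its blocks. The matrix $M$ is holomorphic at $x=0$, and
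$M(0)\in GL_r(\cO)$ is block diagonal. The same holds at $x=\infty$ in the
coordinate $1/x$.
\end{enumerate}
\end{Def}

This is a condition on the dependence on the parameter. Irregular singularities at
$0$ and $\infty$ are allowed.

\begin{lem}
\label{lem:split}
For $x^DM$ as in {\rm(b)}, there are formal series $F=1+O(x)$ and
$\Lambda=M(0)+O(x)$ over $\cO$, with $\Lambda$ block diagonal, such that
$F(qx)^{-1}x^DMF=x^D\Lambda$.

Given $K$ and a small $\epsilon_0>0$, there is $r_0>0$ with the following
property. If $|q|^{\pm n}\le e^K$, then the truncations of these series modulo
$x^n$ satisfy
$$
\|F(x)-1\|,\ \|F(qx)-1\|,\ \|\Lambda(x)-M(0)\|\le\epsilon_0,
$$
$$
\|F(qx)^{-1}x^DMF-x^D\Lambda\|\le C_K\,(|x|/r_0)^n|x|^{-C}
$$
for $|x|\le r_0$. The constants are independent of $n$ and of the parameter, and
$C$ depends only on $D$.
\end{lem}

\begin{proof}
Put $F_{kk}=1$ and $\Lambda_k=(MF)_{kk}$. The equations for the other blocks are
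\begin{align*}
F_{jk}(qx)&=x^{\mu_j-\mu_k}(MF)_{jk}\Lambda_k^{-1}&&(\mu_j>\mu_k),\\
M_{jj}F_{jk}&=x^{\mu_k-\mu_j}F_{jk}(qx)\Lambda_k-\sum_{l\ne j}M_{jl}F_{lk}
&&(\mu_j<\mu_k).
\end{align*}
Every term on the right has a factor of $x$, so there is a unique formal
solution. Give $\bC[x]/(x^n)$ the algebra norm $\sum|f_i|r_0^i$. The
substitutions $x\mapsto q^{\pm1}x$ have norm at most $e^K$. For small $r_0$, the
equations thus define a contraction of the ball of radius $\epsilon_0e^{-K}$ in
the off-diagonal blocks. This gives the first estimates. The errors in the
truncated equations are bounded on $|x|\le r_0$ and divisible by $x^n$. The
Schwarz lemma gives the last estimate.
\end{proof}

Truncating $F$ at a high order, we see that the iterates and the inverse of a
regular system are regular.

\begin{prop}
\label{prop:prepare}
If an exceptional family exists, then there is one of minimal complexity over
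$\overline{\bC(q)}$ that has a branch with the following properties, where
$q=e^{2\pi i\tau}$.
\begin{enumerate}
\item It is regular at $\tau=0$, and all small $\tau$ lie in $Z^\circ$.
\item Some component of its spectral curve at $\tau=0$ violates the
Bohr-Sommerfeld condition.
\end{enumerate}
\end{prop}

\begin{proof}
By Proposition~\ref{prop:rigid} we may take $Z$ to be a curve. We use the formal
classification of $q$-difference systems over an algebraically closed field of
characteristic $0$, for $q$ not a root of unity (see \cite[Chapter~12]{PS}). It
says that after a substitution $x\mapsto x^n$, a system is formally equivalent at
$0$ to a direct sum of systems $x^\mu M_\mu$, with $\mu\in\bZ$ and $M_\mu$
constant. The same holds at $\infty$. Make this substitution, and truncate the
formal gauge transformations. We see that $A$ is regular at all but finitely many
points of $Z$.

Choose such a point in $Z^\circ$ at which $q$ is a local coordinate and has order
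$n\in\cN$. Replace $A$ by $A_n$. By Lemma~\ref{lem:operations}(1) and its proof,
the new family has all the required properties.
\end{proof}

\section{Moderate solutions and the dual equation}
\label{sect:dual}

In this section we use the variables
$$
q=e^{2\pi i/\sigma},\qquad x=e^{2\pi iw/\sigma},\qquad
\tq=e^{2\pi i\sigma},\qquad \tx=e^{2\pi iw},\qquad t=\Im w.
$$

\begin{Def}
A meromorphic function of $w\in\bC$ is \textbf{moderate} if, in each vertical
strip, it has finitely many poles and is $O(e^{C|t|})$ as $|t|\to\infty$ for some
$C$. We denote the ring of such functions by $\cM$.
\end{Def}

The elements of $\cM$ with period $\alpha>0$ are exactly the rational functions of
$e^{2\pi iw/\alpha}$. We look for a meromorphic matrix $\Phi(w;\sigma)$ and a
$\tq$-system $B$, the \textbf{dual equation}, such that
\begin{equation}
\label{eq:dual}
\Phi(w+1)=A(x;\sigma)\,\Phi(w),\qquad
\Phi(w+\sigma)=\Phi(w)\,B(\tx;\sigma)^T.
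\end{equation}
For a closed half-plane $H=\{\Re\sigma\ge R_0\}$, let $\cR$ be the ring of
holomorphic functions on $H$ that are $O(e^{C|\sigma|})$ for some $C$. Let $\bK$
be its field of fractions.

\begin{thm}
\label{thm:dual}
\begin{enumerate}
\item[(I)] Let $A$ be regular at $1/\sigma=0$. On some half-plane $H$ there is a
solution of \eqref{eq:dual} with $B=Q/p$, where $Q$ and $p$ are polynomials in
$\tx$ over $\cR$. The nonzero finite poles of $B^{\pm1}\in GL_r(\bK(\tx))$ are
of the form $\tq^{\,a}e^{\sigma\log c_j}$ with $a\in\bQ$. There is a nonzero
$g\in\cR$ such that $\Phi(\cdot\,;\sigma)\in GL_r(\cM)$ and
$p(\cdot\,;\sigma)\ne0$ for every real $\sigma\in H$ with $g(\sigma)\ne0$.
\item[(II)] Let $A$ be regular at $\sigma=\sigma_0>0$. On a disc about $\sigma_0$
there is a solution of \eqref{eq:dual} with $B=Q/p$, where $Q$ and $p$ have
holomorphic coefficients. For every real $\sigma$ in the disc, $\Phi$ is
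holomorphic near $(w,\sigma)$ for general $w$, and we have
$\Phi(\cdot\,;\sigma)\in GL_r(\cM)$ and $p(\cdot\,;\sigma)\ne0$.
\end{enumerate}
\end{thm}

\begin{rem}
The estimate in (I) is needed on a whole half-plane. On a narrower sector, a
nonzero function of exponential type can have real zeros of arbitrarily large
density, and the argument of Section~\ref{sect:periodic} would fail.
\end{rem}

The proof occupies the remainder of this section. We first solve equations whose
coefficients are nearly constant.

\begin{lem}
\label{lem:local}
Fix a matrix $\Theta$, numbers $0\le\kappa_0<\kappa<\pi$, and a compact set of
directions $\nu$ with $\Im\nu>0$. Assume that
$\|e^{v\nu\Theta}\|\le Ce^{\kappa_0|v|\Im\nu}$ for all $v\in\bR$. Then there are
$\epsilon_0,C'>0$ with the following property. Let $I\subset\bR$ be any open
interval, and put
$$
U=\{w_1+s+v\nu\;|\;-2<s<2,\ v\in I\}.
$$
If $A$ is holomorphic on $U$ and $\|A-e^\Theta\|\le\epsilon_0$, then
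$\Phi(w+1)=A(w)\Phi(w)$ has a holomorphic solution on $U$ with
$\|\Phi^{\pm1}\|\le C'e^{\kappa|\Im(w-w_1)|}$. If $A$ and $\nu$ depend
holomorphically on a parameter, then so does $\Phi$.
\end{lem}

\begin{proof}
Take $w_1=0$. Let $\chi(s)$ be smooth, equal to $0$ for $s\le1/3$ and to $1$ for
$s\ge2/3$. Put
$$
G=1+\chi(s)\big(A(w-1)e^{-\Theta}-1\big),\qquad a=-G^{-1}\bar\partial G,
$$
and extend $a$ by zero to $v\notin I$. Then $a=O(\epsilon_0)$, and it is supported
in $1/3\le s\le2/3$. The matrix $\Phi=G\varphi$ is a holomorphic solution near
$0\le s\le1$, provided that $\varphi(w+1)=e^\Theta\varphi(w)$ and
$\bar\partial\varphi=a\varphi$. The equation then extends it to $U$. Both
conditions on $\varphi$, and also $\varphi(0)=1$, follow from
$$
\varphi(w)=e^{w\Theta}+\int_{0<s'<1}e^{(w-w')\Theta}
\big(\cot\pi(w-w')+\cot\pi w'\big)a(w')\varphi(w')\,d\lambda(w'),
$$
where $\lambda$ is the Lebesgue measure. For $0\le s\le1$ and $w'$ in the support
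of $a$, the sum of the cotangents is bounded by
$$
C(1+|w-w'|^{-1})\,e^{\pi(|t|-|t-t'|-|t'|)}.
$$
The exponent is nonpositive, so we may replace $\pi$ by $\kappa$. As
$\kappa>\kappa_0$, the integral operator has norm $O(\epsilon_0)$ for the norm
$\sup e^{-\kappa|t|}\|\varphi\|$. This gives $\varphi$.

In the same way we find $\varphi^\vee$ with
$\varphi^\vee(w+1)=\varphi^\vee(w)e^{-\Theta}$,
$\bar\partial\varphi^\vee=-\varphi^\vee a$, and $\varphi^\vee(0)=1$. The product
$\varphi^\vee\varphi$ is entire, $1$-periodic, and $O(e^{2\kappa|t|})$. Hence it
equals $1$, which bounds $\Phi^{-1}$.

Finally, $(\bar\partial s)\,d\lambda=-\frac{i}{2}\nu\,ds\,dv$. So in the
coordinates $(s,v)$ the integral equation is holomorphic in the parameter. Thus
$\Phi$ is holomorphic in the parameter for fixed $(s,v)$, and in $w$ for a fixed
parameter. Since $w=s+v\nu$ is holomorphic in the parameter, these are all the
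Cauchy-Riemann equations.
\end{proof}

Let us now consider case (I). We translate $w$ by a rational multiple of $\sigma$,
so that no $c_j$ is positive real at the center of the parameter disc. This
multiplies $x$ by a root of unity and $\tx$ by a rational power of $\tq$. In the
plane of $z=w/\sigma$, the poles of $A^{\pm1}$ then lie in a fixed region
$|\Im z|<L_0-1$, $|\Re z|>\delta$.

Fix a small $\eta>0$, and let $\theta=\arg\sigma$ satisfy $|\theta|\le\pi/2+\eta$.
Let $\Gamma_\sigma$ be the polygonal line, symmetric under $w\mapsto-w$, whose
upper half has the vertices
$$
0,\qquad iL_0\sigma e^{-i\eta\theta},\qquad 2iL_0\sigma e^{-i\theta/2},
$$
and then follows the \textbf{bisector} $i\sqrt\sigma\,\bR$. It is a uniformly
Lipschitz graph over the $t$-axis. Its distance from the poles is at least a
constant times $|\sigma|$.

Take the trivial bundle on the strip between $\Gamma_\sigma$ and
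$\Gamma_\sigma+1$, and glue the two edges by $A$. As $\sigma$ varies, we get a
holomorphic vector bundle $\cV$ in the variables $(\tx,\sigma)$. Its sections are
the solutions of $\psi(w+1)=A\psi(w)$ that are holomorphic near the strip. We
measure them by the Euclidean norm in the strip. The dual bundle $\cV^*$
corresponds to $(A^T)^{-1}$.

\begin{prop}
\label{prop:frames}
There are $L,\epsilon,C>0$ and a half-plane $H$ such that, for every
$\sigma_0\in H$, the bundle $\cV$ has holomorphic frames $\Phi$ with
$\|\Phi^{\pm1}\|\le e^{C(|t|+|\sigma|)}$ on each of the following sets:
\begin{enumerate}
\item[(i)] $|\sigma-\sigma_0|<\epsilon|\sigma_0|$ and
$|t-t_0|<\epsilon|\sigma_0|$, for any $t_0$ with $|t_0|\le(L+2)|\sigma_0|$;
\item[(ii)] $|\sigma-\sigma_0|<\epsilon|\sigma_0|$ and $\pm t>L|\sigma_0|$.
\end{enumerate}
All transition matrices between these frames are bounded by $e^{C|\sigma|}$.
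\end{prop}

\begin{proof}
We start with (ii). It is enough to treat $t>0$, since the other end is the same
problem for the inverse system in $1/x$. The gauge transformation of
Definition~\ref{def:regular}(b) and its inverse are bounded by $e^{Ct/|\sigma|}$
there, so we may assume $A=x^DM$. We work in the convex region
\begin{equation}
\label{eq:sector}
t>L|\sigma_0|/2,\qquad \arg w,\ \arg(w/\sigma)\in[\eta/2,\pi-\eta/2].
\end{equation}
In it $|w|\le Ct$, and $-\log|x|$ is comparable to $t/|\sigma|$.

Take $F$ and $\Lambda$ from Lemma~\ref{lem:split}, truncated at
$n=\lceil K|\sigma_0|\rceil$. Then $|q|^{\pm n}$ is bounded in terms of $K$. If
$L$ is large in terms of $K$, we have
\begin{equation}
\label{eq:remainder}
F(qx)^{-1}AF=x^D\Lambda+O(e^{-cKt})
\end{equation}
on \eqref{eq:sector}, where $c>0$ is independent of $K$.

Choose $\alpha\in\bR$ so that $e^{i\alpha}M(0)=e^\Theta$ at the center of the
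parameter disc, with $\Theta$ block diagonal and with all eigenvalues of $\Theta$
in the strip $|\Im|<\pi$. If $\eta$ is small, Lemma~\ref{lem:local} applies to the
blocks of $e^{i\alpha}\Lambda$ along the ray
$$
\ell:\quad\arg w=\pi/2+\eta\arg\sigma_0,
$$
with a fixed $\kappa<\pi$. It gives a block diagonal solution $\Phi_\Lambda$ with
$\Phi_\Lambda^{\pm1}=O(e^{\kappa t})$ near $\ell$. The equation continues it
horizontally to \eqref{eq:sector}. Since $\Lambda^{\pm1}$ is bounded, we have
$\Phi_\Lambda^{\pm1}=O(e^{C_1t})$ there, with $C_1$ independent of $K$. Put
$$
E=\exp\big(\pi iD\,w(w-1)/\sigma-i\alpha w\big),\qquad\Phi^0=FE\Phi_\Lambda.
$$
The matrix $E\Phi_\Lambda$ solves the system $x^D\Lambda$. Because $w^2/\sigma$ is
real on the bisector, $E^{\pm1}=O(e^{Ct})$ at a bounded distance from it. So for
large $K$, \eqref{eq:remainder} gives
$$
J(w):=\Phi^0(w+1)^{-1}A\,\Phi^0(w)=1+O(e^{-t})
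$$
near the bisector. Fix $\kappa'>0$ with $\kappa+\kappa'<\pi$. Apply
Lemma~\ref{lem:local} to $J$, with $\Theta=0$ and
$\nu=i\sqrt{\sigma/|\sigma_0|}$. We get a solution of $G(w+1)=JG(w)$ with
$G^{\pm1}=O(e^{\kappa't})$. Then $\Phi=\Phi^0G$ is the required frame.

Next we compare two such frames at a common $\sigma$. We mark the objects attached
to the second center by primes. The two truncations agree to order $\min(n,n')$.
So $F-F'$ and $\Lambda-\Lambda'$ are $O(e^{-cKt})$. Put
$T=\Phi_\Lambda^{-1}\Phi_{\Lambda'}$. For large $K$ we have
$T(w+1)-T(w)=O(e^{-t})$ on \eqref{eq:sector}, and
$$
\Phi^{-1}\Phi'=G^{-1}\big(T+O(e^{-t})\big)G'
$$
near the bisector. The rays $\ell$ and $\ell'$ are at horizontal distance
$O(\epsilon t)$. Hence $T=O(e^{(2\kappa+C\epsilon)t})$ near $\ell$. The
approximate periodicity of $T$ carries this bound to the bisector. For small
$\epsilon$, the periodic matrix $\Phi^{-1}\Phi'$ is therefore $o(|\tx|^{-1})$, so
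it is holomorphic at $\tx=0$. By the maximum principle it is bounded by its values
on $t\le2L|\sigma_0|$, where it is at most $e^{C|\sigma|}$.

Having fixed $L$, we turn to (i). Near the part $|t|\le(L+3)|\sigma_0|$ of the
contour, $A$ takes values in a fixed compact subset of $GL_r(\bC)$. Let $w_1$ be
the point of $\Gamma_{\sigma_0}$ at height $t_0$. The matrix $A$ varies by
$O(\epsilon)$ when $(w,\sigma)$ stays within $O(\epsilon|\sigma_0|)$ of
$(w_1,\sigma_0)$. By compactness, for small $\epsilon$ we can apply
Lemma~\ref{lem:local} to $e^{i\alpha}A$ on a vertical segment through $w_1$, with
$(\alpha,\Theta)$ taken from a finite list. Multiply the solution by
$e^{-i\alpha w}$ and continue it horizontally to $\Gamma_\sigma$. This costs a
factor $e^{C|\sigma|}$. Transitions involving these frames are bounded by
$e^{C|\sigma|}$, because $|t|=O(|\sigma|)$ on their domains.
\end{proof}

We globalize the frames by H\"ormander's theorem, in the following standard form
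\cite[Chapter~VIII]{De}. Let $\psi$ be a continuous plurisubharmonic function on a
Stein manifold, strictly plurisubharmonic near a point. Then for large $C$, every
$1$-jet at this point is the jet of a holomorphic form $\omega$ of top degree with
$\int|\omega\wedge\bar\omega|\,e^{-C\psi}<\infty$.

\begin{prop}
\label{prop:global}
After shrinking $H$, each of $\cV$ and $\cV^*$ has $r$ generically independent
holomorphic sections on $\bC^*\times H$ that are $O(e^{C(|t|+|\sigma|)})$.
\end{prop}

\begin{proof}
Choose a locally finite cover by sets $U_l$ of types (i) and (ii), with centers
$\sigma_l$ and frames $\Phi_l$. We require that the smaller sets $U_l'$, defined
with $\epsilon/2$ and $L+1$ in place of $\epsilon$ and $L$, still cover. Choose
cutoffs $0\le\chi_l(t,\sigma)\le1$, equal to $1$ on $U_l'$ and to $0$ near
$\partial U_l$, with second derivatives $O(|\sigma_l|^{-2})$. For type (ii) we take
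$\chi_l$ independent of $t$ when $|t|\ge(L+1)|\sigma_l|$.

The function $\varphi=|\sigma|+\sqrt{t^2+|\sigma|^2}$ is strictly plurisubharmonic
in $(w,\sigma)$, and is homogeneous of degree $1$. Its Levi form is at least
$|d\sigma|^2/4|\sigma|$ everywhere. On a cone $|t|\le C|\sigma|$ it is at least
$c(|dw|^2+|d\sigma|^2)/|\sigma|$. So a fixed multiple of it dominates the Levi
forms of all the functions $|\sigma_l|\chi_l$. For $\xi\in\cV^*$ put
$$
N(\xi)=e^{C_2\varphi}\max_l\ e^{C_1|\sigma_l|\chi_l}\,\|\xi\Phi_l\|,
$$
where $U_l$ runs over the sets containing the base point. Take $C_1$ large. By the
bound on the transitions, a term with $\chi_l=0$ is then dominated by any term
with $\chi_{l'}=1$. For large $C_2$, it follows that $N$ is continuous and
$\log N$ is plurisubharmonic. Moreover $N(\xi)\le e^{C(|t|+|\sigma|)}\|\xi\|$.

Apply H\"ormander's theorem on the total space of $\cV^*$ over the interior of
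$\bC^*\times H$, with $\psi=N^2+\varphi$, at a point of the zero section. Expand
the resulting forms in powers of $\xi$. The weight is invariant under rotation of
the fibers, so each homogeneous part is square integrable. The parts of degrees
$0$ and $1$ are sections of $\det\cV$ and $\cV\otimes\det\cV$, with arbitrary
values at the chosen point. Integrating over $\{N\le1\}$ shows that they are square
integrable on the base with a weight $e^{-C(|t|+|\sigma|)}$. Write them in the
frames $\Phi_l$, and use the mean value inequality on polydiscs of a fixed size.
This gives pointwise bounds on $\Re\sigma\ge R_0+1$.

The same argument applies with $\cV$ and $\cV^*$ exchanged. Multiplying sections of
$\cV\otimes\det\cV$ by a section of $\det\cV^*$ gives the required sections of
$\cV$, and likewise for $\cV^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
(I) Call a holomorphic section of $\cV$ or $\cV^*$ on $\bC^*\times H$ \emph{tame}
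if it is $O(e^{C(|t|+|\sigma|)})$ on some region $|t|\ge C|\sigma|$. By Cauchy's
estimates, the pairing of two tame sections lies in $\cR[\tx^{\pm1}]$. Let
$\Phi^\vee$ be the matrix of the sections of $\cV^*$ given by
Proposition~\ref{prop:global}. Pairing with $\Phi^\vee$ embeds the $\bK$-span of
the tame sections of $\cV$ in $\bK[\tx^{\pm1}]^r$. This span is thus a free
$\bK[\tx^{\pm1}]$-module of rank $r$. Let $\Phi$ be a basis consisting of tame
sections, continued meromorphically in $w$ by the equation.

If $\psi$ is a tame section, then $\psi(w\pm\sigma)$ are meromorphic solutions,
because $A$ is $\sigma$-periodic in $w$. Only a bounded number of poles of
$A^{\pm1}$ lie between $\Gamma_\sigma$ and $\Gamma_\sigma\pm\sigma$. Hence for a
fixed large $n_0$, the polynomial
$$
d(\tx)=\prod_j\prod_{|n|\le n_0}\big(\tx-\tq^{\,n}e^{\sigma\log c_j}\big)^{n_0}
\in\cR[\tx]
$$
makes $d(\tx)\psi(w\pm\sigma)$ holomorphic sections of $\cV$. They are tame.
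Indeed, for $|t|\ge C|\sigma|$ the continuation takes $O(|\sigma|)$ steps, and each
step costs a factor $e^{C|t|/|\sigma|}$. Thus \eqref{eq:dual} holds with a matrix
$B\in GL_r(\bK(\tx))$ whose poles, and those of its inverse, are as stated.

For real $\sigma$, both $\Phi$ and $\Phi^\vee$ are moderate. So is $\Phi^{-1}$,
unless the Laurent polynomial $\det\big((\Phi^\vee)^T\Phi\big)$ vanishes
identically at $\sigma$. We take for $g$ the product of a nonzero coefficient of
this polynomial and a nonzero coefficient of $p$.

(II) Define $\cV$ by the same contours, for $\sigma$ in a small disc about
$\sigma_0$. The construction of the frames of type (ii) applies to this single
disc, with constants depending on $\sigma_0$. These two frames extend $\cV$ to the
product of $\mathbb P^1$ and the disc. After a twist by $\cO(n)$ with $n$ large,
both $\cV$ and $\cV^*$ are generated by global sections near the central fiber.
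Choose matrices $\Phi$ and $\Phi^\vee$ of such sections that are invertible at a
point of that fiber. As above, $(\Phi^\vee)^T\Phi$ and
$d(\tx)(\Phi^\vee)^T\Phi(w+\sigma)$ are Laurent polynomials in $\tx$ with
holomorphic coefficients. The first has nonzero determinant for every $\sigma$ near
$\sigma_0$. The assertions follow.
\end{proof}

\section{The periodicity of the dual equation}
\label{sect:periodic}

Assume that an exceptional family exists. Let $A$ be as in
Proposition~\ref{prop:prepare}, with its sets $\fS$ and $\cN$. Let $B=Q/p$ and $g$
be given by Theorem~\ref{thm:dual}(I). We regard $B$ as a family over
$\overline{\bK}\supset\bC(\tq)$.

\begin{lem}
\label{lem:rational}
Let $\sigma=b/a\in H$ be a fraction in lowest terms, with $g(\sigma)\ne0$. Then
$A(\cdot\,;\sigma)$ and $B(\cdot\,;\sigma)$ have the same spectral curve.
\end{lem}

\begin{proof}
Here $q$ has order $b$ and $\tq$ has order $a$. Since $b=a\sigma$, equation
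\eqref{eq:dual} gives $A_b(x)\Phi(w)=\Phi(w+b)=\Phi(w)B_a(\tx)^T$. Moreover
$x^b=\tx^a$.
\end{proof}

The lemma concerns only a countable set of points on a transcendental curve. The
next theorem extends it to the Zariski closure of this curve.

\begin{thm}
\label{thm:carries}
The family $B$ carries $\fS$.
\end{thm}

We use two classical estimates.
\begin{enumerate}
\item[(H)] On an affine variety of pure dimension $e$ and degree $\delta$, the
polynomials of degree at most $D$ span a space of dimension at most
$\delta\binom{D+e}{e}$ \cite{Ch}.
\item[(C)] Let $f\ne0$ be holomorphic and $O(e^{T|\sigma|})$ on $H$. If $f$
vanishes on a set of real points of density $\Delta$, then $\Delta\le T/\pi$. This
follows from Carleman's formula \cite{Le}.
\end{enumerate}

\begin{proof}
Let $s(\sigma)$ be the vector of the coefficients of $(Q,p)$, and put
$E=\bC(\tq,s)\subset\bK$. Suppose $f\in E$ is algebraic over $\bC(\tq)$. Then its
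translates $f(\sigma+j)$, $j\ge0$, are roots of one polynomial. So $f$ has an
integral period $k$, and it is a rational function of $e^{2\pi i\sigma/k}$. Thus
the algebraic closure of $\bC(\tq)$ in $E$ is $\bC(u)$, where
$u=e^{2\pi i\sigma/k}$ for some $k$.

Let $Z$ be the Zariski closure of the image of
$\sigma\mapsto(u(\sigma),s(\sigma))$. It is irreducible, say of dimension $d+1$.
By the choice of $u$, all but finitely many fibers $Z_{u_0}$ are irreducible of
dimension $d$. We disregard the other fibers.

Let $u_0^k$ be a root of unity of order $a$. By (S1), the condition that the
spectral curve contains a member of $\fS$ defines a closed set $W_{u_0}$. It is cut
out by polynomials of degree at most $ra|\fS|$. Call $u_0$ \emph{defective of level
$a$} if $Z_{u_0}\not\subset W_{u_0}$. We must show that the defective levels have
density $0$.

Suppose they have positive upper density. Let $n$ be the number of defective $u_0$
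of level at most $a_0$. The variety $Z$ and the curves of $\fS$ are defined over a
finitely generated field. Conjugation over this field preserves defectiveness. So a
defective level $a$ contributes at least $c\,\phi(a)$ values of $u_0$, where $\phi$
is Euler's function and $c>0$. Consequently
\begin{equation}
\label{eq:many}
\limsup_{a_0\to\infty}\ n/a_0=\infty.
\end{equation}

For each of these $n$ values, $Z_{u_0}\cap W_{u_0}$ lies in a hypersurface section
of $Z_{u_0}$ of degree $O(a_0)$. It is empty if $d=0$. By (H), vanishing on all
these intersections imposes $O(na_0D^{d-1})$ linear conditions on a polynomial of
degree at most $D$. On the other hand, such polynomials span a space of dimension
at least $D^{d+1}/(d+1)!$ on $Z$. Hence there is a polynomial $F$ of degree
$$
D=O(\sqrt{na_0})
$$
that vanishes on all the intersections but not on $Z$.

The function $f(\sigma)=g(\sigma)F(u(\sigma),s(\sigma))$ is nonzero, and has
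exponential type $O(D)$ on $H$. For a defective $u_0$ of level $a$, the real
solutions of $u(\sigma)=u_0$ form an arithmetic progression of fractions $b/a$ with
step $k$. Those with $b\in\cN$ have density $1/k$. At each of them either $g$
vanishes, or Lemma~\ref{lem:rational} puts $(u(\sigma),s(\sigma))$ in
$Z_{u_0}\cap W_{u_0}$. So $f$ vanishes on a set of density $n/k$.

Now (C) gives $n=O(\sqrt{na_0})$, that is, $n=O(a_0)$. The implied constants do not
depend on $a_0$. This contradicts \eqref{eq:many}.
\end{proof}

\begin{cor}
\label{cor:periodic}
There is an integer $k\ge1$ such that $B(\cdot\,;\sigma+k)\sim B(\cdot\,;\sigma)$
over $\bC$, for all large real $\sigma$ outside a countable set.
\end{cor}

\begin{proof}
The family $B$ is exceptional and has the same rank as $A$. A relation
$\prod c_j^{n_j}=q^{a}$ means that $\sum n_j\log c_j=2\pi i(a/\sigma+b)$ for an
integer $b$. It implies $\prod(e^{\sigma\log c_j})^{n_j}=\tq^{\,b}$. So by
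Theorem~\ref{thm:dual}(I), the invariant $\rho$ of $B$ is at most that of $A$. Thus
$B$ has minimal complexity. Proposition~\ref{prop:rigid} gives $B\sim B^0$, with
$B^0$ defined over $\overline{\bC(\tq)}$.

Consider the field of meromorphic functions defined for $\Re\sigma\gg0$. The shift
$\sigma\mapsto\sigma+1$ is an automorphism of it that fixes $\bC(\tq)$. Extend the
shift to the algebraic closure. Some $k$-th power of it fixes the finitely many
coefficients of $B^0$. Therefore $B(\sigma+k)\sim B^0\sim B(\sigma)$ over this
algebraic closure. The gauge transformations involved are algebraic over a
countable field of meromorphic functions. For all large $\sigma$ outside a
countable set, evaluation at $\sigma$ embeds that field in $\bC$, and the embedding
extends to its algebraic closure.
\end{proof}

\section{The self-dual point and the Bloch regulator}
\label{sect:regulator}

We can now prove the main theorem in its general form.

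\begin{thm}
\label{thm:precise}
There is no exceptional family. In other words, if a family of $q$-difference
systems carries a finite set of curves, then one of these curves satisfies the
Bohr-Sommerfeld condition.
\end{thm}

We first record the functorial form of the duality. Let $\alpha,\beta>0$ have an
irrational ratio. An \emph{$(\alpha,\beta)$-system} is an equation
$\psi(z+\alpha)=A(z)\psi(z)$, where $A$ is invertible and rational in
$e^{2\pi iz/\beta}$.

\begin{lem}
\label{lem:equivalence}
Every $(\alpha,\beta)$-system $A$ has a solution $\Phi\in GL_r(\cM)$. The formula
$\Phi(z+\beta)=\Phi(z)B(z)^T$ defines a $(\beta,\alpha)$-system $B$. If $A'$ gives
$B'$ in this way, then $A\sim A'$ if and only if $B\sim B'$.
\end{lem}

\begin{proof}
To construct $\Phi$, we may replace $\beta$ by a multiple and use the formal
classification. Choose one rational gauge transformation that approximates the
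formal ones at both $0$ and $\infty$. It puts $A$ in the form of
Definition~\ref{def:regular}(b) at both points. The resulting matrix, held constant
as $q$ varies, is a regular system. Theorem~\ref{thm:dual}(II) gives $\Phi$.

The matrix $B$ is moderate and $\alpha$-periodic, hence rational in
$e^{2\pi iz/\alpha}$. For the same reason, $G\mapsto(\Phi'^{-1}G\Phi)^T$ is a
bijection from morphisms $A\to A'$ to morphisms $B'\to B$. Exchanging $\alpha$ and
$\beta$, we see that every $(\beta,\alpha)$-system occurs. We thus have an
anti-equivalence of abelian categories, and it respects composition factors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:precise}]
Suppose an exceptional family exists. Take $A$, $\Phi$, and $B$ as in
Section~\ref{sect:periodic}, and $k$ as in Corollary~\ref{cor:periodic}. We show
that \emph{every} component $\Sigma$ of the spectral curve of $A$ at $\tau=0$
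satisfies the Bohr-Sommerfeld condition. This contradicts
Proposition~\ref{prop:prepare}(2).

Put $z=w/\sigma$ and $h=k/\sigma$. Let $C(z,h)$ be the iterate $A_k$ at the
parameter $\sigma$, with $x=e^{2\pi iz}$. The same iterate at the parameter
$\sigma+k$, as a function of the same $w$, is
$$
C^\flat(z,h)=C\left(\frac{z}{1+h},\frac{h}{1+h}\right).
$$
It has period $1+h$ in $z$. Consider the system
\begin{equation}
\label{eq:Xi}
\Xi(z+1)=C^\flat(z-h)^{-1}\,\Xi(z).
\end{equation}
In the variable $e^{2\pi iz/(1+h)}$ it is the inverse of an iterate of $A$, so it
is regular at $h=0$. We apply Theorem~\ref{thm:dual}(II) to it, with the parameter
$1+h$ near the self-dual value $1$. We get a solution $\Xi$ and a matrix $C^\sharp$
such that $\Xi(z+1+h)=\Xi(z)C^\sharp(z)^{-1}$. The matrix $C^\sharp$ is rational in
$x$, with coefficients holomorphic in $h$. It is defined and invertible at $h=0$.
Together with \eqref{eq:Xi} at $z+h$, this gives
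\begin{equation}
\label{eq:intertwine}
\Xi(z+h)\,C^\sharp(z)=C^\flat(z)\,\Xi(z).
\end{equation}

\emph{Step 1: $C^\sharp\sim C$.} Let $\sigma$ be large, real, and outside a
suitable countable set. The matrix $\Phi(\sigma z;\sigma)$ shows that the dual of
the $(h,1)$-system $C$ is $B(\cdot\,;\sigma)$. The matrix
$\Phi^\flat(z)=\Phi(\sigma z;\sigma+k)$ satisfies
$$
\Phi^\flat(z+h)=C^\flat(z)\Phi^\flat(z),\qquad
\Phi^\flat(z+1)=C^\flat(z-h)^{-1}\Phi^\flat(z)B(\tx;\sigma+k)^T.
$$
By \eqref{eq:Xi} and \eqref{eq:intertwine}, the matrix
$\Phi^\sharp=\Xi^{-1}\Phi^\flat\in GL_r(\cM)$ then satisfies
$$
\Phi^\sharp(z+h)=C^\sharp(z)\Phi^\sharp(z),\qquad
\Phi^\sharp(z+1)=\Phi^\sharp(z)B(\tx;\sigma+k)^T.
$$
So the dual of $C^\sharp$ is $B(\cdot\,;\sigma+k)$. Corollary~\ref{cor:periodic} and
Lemma~\ref{lem:equivalence} give $C^\sharp\sim C$ over $\bC$ for uncountably many
$h$.

The coefficients of $C$ and $C^\sharp$, together with $e^{2\pi ih}$, generate a
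countable field $K_1$ of meromorphic functions of $h$. Evaluation at one of these
values of $h$ embeds $K_1$ in $\bC$. By the Nullstellensatz, $C^\sharp\sim C$ over
$\overline{K_1}$. Hence the same holds over the field of Puiseux series in $h$.

\emph{Step 2: the block of $\Sigma$.} Let $\bF=\overline{\bC(x)}$. We extend
scalars to the field $\bigcup_e\bF((h^{1/e}))$, on which the shift acts as
$\exp(h\,d/dz)$. Solving Sylvester equations order by order in $h$, we find gauge
transformations $U,U^\sharp\in GL_r(\bF[[h]])$ that take $C$ and $C^\sharp$ to block
diagonal forms $\bigoplus_YC_Y$ and $\bigoplus_YC_Y^\sharp$. Here the blocks indexed
by $Y\in\bF$ have the single eigenvalue $Y$ at $h=0$. All coefficients lie in one
finite extension of $\bC(x)$.

The subquotients of such a block inherit lattices with the same property. A nonzero
morphism between two such systems can be scaled by a power of $h$ so that it has a
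nonzero reduction, and this reduction intertwines the two matrices at $h=0$. So
there are no nonzero morphisms between systems with different $Y$. Step~1 therefore
gives $C_Y^\sharp\sim C_Y$ for each $Y$.

Let $y\in\bF$ be a branch of $\Sigma$, and take $Y=y^k$. Let $m\ge1$ be the size of
its block, and write
$$
\det C_Y=Y^m(1+hc_1+\cdots),\qquad
\det C^\sharp_Y=Y^m(1+hc_1^\sharp+\cdots).
$$
These two systems of rank one are isomorphic. So their ratio is
$\gamma(z+h)/\gamma(z)$ for a nonzero Puiseux series $\gamma$. If $\gamma_0\in\bF^*$
is its leading coefficient, then
\begin{equation}
\label{eq:c1}
(c_1-c_1^\sharp)\,dz=d\log\gamma_0.
\end{equation}

\emph{Step 3: the regulator.} Let $\Sigma'$ be a finite cover of $\Sigma$ on which
$\gamma_0$ and the coefficients of $U$ and $U^\sharp$ are rational functions. We
view these as germs of meromorphic functions of $z$ at a general point, and expand
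$\Xi$ there in powers of $h$. The series $U^\flat=U(z/(1+h),h/(1+h))$ takes
$C^\flat$ to a block diagonal form, with
$$
\det C_Y^\flat=Y^m\left(1+h\Big(c_1-mz\frac{d\log Y}{dz}\Big)+\cdots\right).
$$
By \eqref{eq:intertwine}, the matrix $(U^\flat)^{-1}\Xi U^\sharp$ intertwines two
block diagonal systems. It is therefore block diagonal, as in Step~2. Let
$\omega=\omega_0+O(h)$ be the determinant of its $Y$-block. Then $\omega_0\ne0$, and
$\omega(z+h)\det C^\sharp_Y=\omega(z)\det C^\flat_Y$. Compare the terms of first
order in $h$ and use \eqref{eq:c1}. For $f=\omega_0/\gamma_0$ we obtain
\begin{equation}
\label{eq:f1}
d\log f=-km\,z\,d\log y.
\end{equation}

Now $\omega_0$ is a minor of $U^{-1}\Xi U^\sharp$ at $h=0$, and $\Xi|_{h=0}$ is a
single-valued meromorphic function of $z\in\bC$. Hence $f$ is a single-valued
meromorphic function on
$$
\{(p,z)\in\Sigma'\times\bC\;|\;x(p)=e^{2\pi iz}\}.
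$$
At $h=0$, equation \eqref{eq:Xi} reads $\Xi(z+1)=C(z,0)^{-1}\Xi(z)$. Taking the
determinant of the $Y$-block, we find
\begin{equation}
\label{eq:f2}
f(p,z+1)=y(p)^{-km}f(p,z).
\end{equation}
Let $\delta$ be a loop on $\Sigma'$ in general position, based at $p$, along which
$x$ winds $n$ times. We compute the change of $f$ along its lift in two ways, by
\eqref{eq:f1} and by \eqref{eq:f2}:
$$
\exp\left(-km\int_\delta z\,d\log y\right)=y(p)^{-kmn}.
$$
Since $2\pi iz=\log x$, this says that $R(\delta)^{km}=1$. The images of these loops
generate a subgroup of finite index in $H_1(\widetilde\Sigma,\bZ)$. So $R$ has
finite order, which is the desired contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The automorphism $(\hat x,\hat y)\mapsto(\hat x\hat y^n,\hat y)$ of $\cD_q$ acts on
the center of $\cD_\zeta$ by $(X,Y)\mapsto(\pm XY^n,Y)$. These maps preserve the
Bohr-Sommerfeld condition. Choosing $n$ suitably, and including both signs in
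$\fS$, we may assume that no member of $\fS$ is vertical. By (S2), the operator $P$
has positive order and its companion matrix carries $\fS$. Now apply
Theorem~\ref{thm:precise}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:OV}]
From \eqref{eq:OV} we have
$$
b(x):=\frac{\Psi(qx)}{\Psi(x)}=\prod_{n,j}(q^jx^n;q)_n^{-c_{n,j}}
\in1+x\,\bZ[q^{\pm1}][[x]].
$$
Let $A$ be the companion matrix of $P$, of size $r$. The vector
$v=\big(\Psi(q^ix)/\Psi(x)\big)_{0\le i<r}$ has entries in $\bZ[q^{\pm1}][[x]]$,
and its first entry is $1$. It satisfies $A(x)v(x)=b(x)v(qx)$. This identity
specializes to all but finitely many roots of unity $\zeta$. If $\zeta$ has order
$N$, it shows that $v$ is an eigenvector of $A_N$ with the eigenvalue
$$
\prod_{i=0}^{N-1}b(\zeta^ix)=\prod_{n,j}(\zeta^jx^n;\zeta)_{nN}^{-c_{n,j}}
=\prod_{n,j}(1-x^{nN})^{-nc_{n,j}}=y(x^N).
$$
Thus $y$ is algebraic, and the curve $Y=y(X)$ lies in $\Sigma_\zeta(P)$ for all but
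finitely many $\zeta$. Theorem~\ref{thm:main} completes the proof.
\end{proof}

\begin{rem}
The last proof works equally well for complex exponents $c_{n,j}$. What matters is
that only finitely many $j$ occur for each $n$. In the language of open topological
strings, the Bohr-Sommerfeld condition follows from the existence of a quantum curve
together with the finiteness of the spin content in each charge.
\end{rem}

\end{document}
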